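# NEAR-OPTIMAL CONTROLS IN EVERY DIMENSION FOR SINGULAR CONTROL PROBLEMS WITH STATE CONSTRAINTS

Claude

*Autonomous unpublished manuscript*

We show that singular control of a Brownian motion in a polyhedral cone, with linear holding and control costs, reduces to linear–quadratic control up to logarithmic factors. Polynomially many Riccati equations and convex quadratic programs yield an explicit admissible control whose cost from the empty state is within a polylogarithmic factor of the optimum. The factor depends neither on the geometry of the cones nor on the costs. Without drift it is $O(\log d)$, where $d$ is the number of buffers and controls. The result covers the Brownian control problems of stochastic networks in every workload dimension.

*Key words and phrases.* Singular control, state constraints, Brownian control problems, Riccati equation, approximation algorithm.

**1. Introduction.** We study a Brownian motion that must be kept in a polyhedral cone by a control of bounded variation, at least discounted cost [see (2) and (3)]. Budhiraja and Ross [5] proved that an optimal control exists. Their compactness argument does not say what a good control looks like, what it costs or how to find one. We answer these three questions, up to logarithmic factors, in arbitrary dimension.

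The classical route to an optimal control is to locate a free boundary and reflect the state at it. This has been done for certain planar problems with state constraints [6] and for certain problems with a single control direction [9]; see [7] for recent regularity results in higher dimensions. The boundary must still be computed. The schemes of [15, 16] discretize the state space, so their cost grows exponentially with the dimension. The neural network method of Ata, Harrison and Si [1] handles high-dimensional examples, but has no performance guarantee.

The main source of these problems is Harrison's heavy traffic theory of stochastic networks [11, 12]. Optimal policies are known for broad classes of networks with one-dimensional workload (see, e.g., [2]). In high dimensions, policies of optimal order are known for special structures such as the input-queued switch [17, 21]. For general networks, quadratic test functions give computable lower bounds [3, 14], without a general estimate of their accuracy. To our knowledge, no efficiently computable control was known to be within a polylogarithmic factor of the optimum for the general Brownian control problem.

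Theorem 2.3 provides such a control. Under a mild condition on the drift, Theorem 2.4 also identifies the optimal cost, up to a logarithmic factor, with the value of one explicit convex program. The control is then a linear rule with safety stocks, supplemented by rare jumps that enforce the state constraint exactly.

The idea is as follows. Under a linear rule, queue lengths and control rates are Gaussian. We relax their nonnegativity to the requirement that each mean be at least the corresponding standard deviation. Two difficulties arise. A linear rule violates the constraints with positive probability, and a violation can be arbitrarily expensive to repair. Conversely, the cost of a singular control bounds none of its second moments. One device resolves both. The optimal linear–quadratic dynamics have real spectrum, and this implies that their flow preserves a convex set that respects all the constraints and has probability close to one. Switching off the noise near the boundary of this set gives a bounded test process, and hence a lower bound for every control. Running the flow instantaneously from the boundary gives an admissible control. We analyze that control by stretching time, a device used in [16] and [5] to obtain compactness.

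Several ingredients have precedents. Linear rules and safety stocks are established design tools [10, 18]. Linear rules are applied to both a stochastic program and its dual in [13]. Logarithmic losses from Gaussian rounding occur in static optimization [20], and variance constraints are met by reweighting Riccati equations in [22]. Lemma 3.3 adapts the energy increment argument of [8], and Proposition 3.4 uses the relaxation method of [19].

Section 2 states the results and Section 3 treats the linear–quadratic problem. The lower bound is proved in Section 4, and the control is constructed in Section 5. Section 6 deals with arbitrary drift and initial state. The Appendix contains the application to networks and examples on sharpness.

Inequalities between vectors are componentwise. In such inequalities $|\cdot|$ is also componentwise; elsewhere it is the Euclidean norm. The letter $C$ denotes an absolute constant that may change from line to line. Filtrations satisfy the usual conditions.

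**2. Setting and main results.** The data are a $k\times m$ matrix $M$, a $k\times p$ matrix $G$, vectors $c\in(0,\infty)^m$, $h\in\mathbb R_+^p$ and $b\in\mathbb R^k$, an invertible $k\times k$ matrix $\sigma$ and a discount rate $\gamma>0$. Put $\Sigma=\sigma\sigma^\top$ and
$$\mathcal W=M\mathbb R_+^m,\qquad \ell(w)=\min\{c\cdot q:q\ge0,\ Mq=w\}.\tag{1}$$

DEFINITION 2.1 (*Admissible control*). Let $B$ be a standard $k$-dimensional Brownian motion on a filtered probability space. An adapted, right-continuous, nondecreasing, $\mathbb R_+^p$-valued process $U$ is *admissible* for $w\in\mathcal W$ if, almost surely,
$$W(t)=w+bt+\sigma B(t)+GU(t)\in\mathcal W,\qquad t\ge0.\tag{2}$$

With $U(0-)=0$, the cost of $U$ is
$$J(w,U)=\mathbb E\int_{[0,\infty)}e^{-\gamma t}[\ell(W)\,dt+h\cdot dU]=\mathbb E\int_0^\infty e^{-\gamma t}[\ell(W)+\gamma h\cdot U]\,dt.\tag{3}$$
The value $V(w)$ is the infimum over all probability spaces and admissible controls. The following is assumed throughout.

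ASSUMPTION 2.2. (i) $M$ has rank $k$, and $G\mathbb R_+^p$ meets the interior of $\mathcal W$.

(ii) If $u\ge0$, $Gu=0$ and $h\cdot u=0$, then $u=0$.

Our bounds depend on the data only through
$$d=m+p,\qquad \kappa=|\sigma^{-1}b|^2/\gamma,\qquad \mathcal L=\log(d+\kappa).$$
They improve when the drift does not help in reaching states of $\mathcal W$:

**(S)** If $u\ge0$ and $b+Gu\in\mathcal W$, then $b+Gu=G\tilde u$ for some $\tilde u\ge0$ with $h\cdot\tilde u\le h\cdot u$.

Let $\mathcal G_0=\{Gu:u\ge0,\ h\cdot u=0\}$ be the cone of free displacements. Condition (S) holds if $-b\in\mathcal G_0$, in particular if $b=0$. It also holds for every $b$ if $\mathcal W\subset\mathcal G_0$.

In statements about computation the data are rational, and "polynomial" refers to their bit length. A *step* is an arithmetic operation, a comparison, the square root of a positive definite matrix, or the solution of a linear or convex quadratic program of polynomial dimension. Steps are taken to be exact.

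THEOREM 2.3. *For every $w\in\mathcal W$ there is an admissible control $U$, adapted to the filtration of $B$, whose parameters can be computed in polynomially many steps and which satisfies*
$$J(w,U)\le C\,[V(w)+\mathcal L^{a}V(0)].\tag{4}$$
*Here $a=4$ in general, $a=2$ under* (S), *and $a=1$ if $b=0$.*

Thus the control is optimal within a factor $C\mathcal L^a$ when $w=0$. If $\mathcal W\subset\mathcal G_0$, then $V(0)\le V(w)$, and the factor $C\mathcal L^2$ holds for every initial state.

We next describe the optimal cost. For $\lambda>0$ and *weights* $x=(\alpha,\beta)\in(0,\infty)^m\times(0,\infty)^p$, let
$$H=(M\operatorname{diag}(\alpha)^{-1}M^\top)^{-1},\qquad K=G\operatorname{diag}(\beta)^{-1}G^\top,$$
$$\Delta=(\lambda^2I+H^{1/2}KH^{1/2})^{1/2},\qquad P=H^{1/2}(\lambda I+\Delta)^{-1}H^{1/2}.\tag{5}$$
Then $P$ solves the Riccati equation $2\lambda P+PKP=H$. Define $f_\lambda(x)=\operatorname{tr}(\Sigma P)$ and
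$$\mathcal C_\lambda=\Big\{\xi\in\mathbb R_+^d:\sum_jx_j\xi_j^2\ge f_\lambda(x)\text{ for all weights }x\Big\}.$$
This set is convex (Lemma 3.2). Let
$$\Lambda=\gamma^{-1}\min\{c\cdot q+h\cdot u:\ \gamma Mq=b+Gu,\ (q,u)\in\mathcal C_\gamma\}.\tag{6}$$

THEOREM 2.4. *Under* (S),
$$\frac{\Lambda}{C\log d}\le V(0)\le C\mathcal L\,\Lambda.\tag{7}$$
*If $b=0$, then*
$$\frac{\Lambda}{C\sqrt{\log d}}\le V(0)\le C\sqrt{\log d}\;\Lambda.\tag{8}$$
*The upper bounds are achieved by controls adapted to $B$ whose parameters can be computed in polynomially many steps.*

Both bounds in (8), and the upper bound in (7), are of the best possible order; see the Appendix. We do not know whether a different efficient method can achieve a constant factor.

**3. The linear–quadratic problem.** The main result of this section is Proposition 3.4, which solves (6) approximately and supplies a linear rule for the solution.

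Fix $\lambda>0$ and write $f=f_\lambda$. A *response* is a square integrable function $z:\mathbb R_+\to\mathbb R^{d\times k}$, with first $m$ rows $z_Q$ and last $p$ rows $z_U$, such that $y=Mz_Q$ is absolutely continuous and
$$y(0)=\sigma,\qquad \dot y=-\lambda y+Gz_U .$$
We write $\|z_j\|$ for the $L^2$ norm of its $j$th row. A response describes how a linear rule reacts to an impulse of noise, and $\|z_j\|$ is the resulting stationary standard deviation of a queue length or control rate.

For weights $x$ and $\rho\ge1$, put
$$Z=\operatorname{diag}(\alpha)^{-1}M^\top H,\qquad F=\operatorname{diag}(\beta)^{-1}G^\top P,$$
$$A_\rho=\lambda I+\rho^{-2}GF,\qquad \Gamma_\rho=\begin{pmatrix}Z\\-\rho^{-2}F\end{pmatrix},\qquad z^\rho(t)=\Gamma_\rho e^{-A_\rho t}\sigma .$$
By (5), $A_1=H^{-1/2}\Delta H^{1/2}$. Also $A_\rho=\lambda(1-\rho^{-2})I+\rho^{-2}A_1$. Hence $A_\rho$ is diagonalizable with positive real eigenvalues. Since $MZ=I$, the function $z^\rho$ is a response.

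Let $s^\rho$ be its vector of row norms, and write $z=z^1$ and $s=s(x)=(s_Q,s_U)=s^1$. The expression for $A_\rho$ and a change of variables give
$$s^\rho\le(\rho s_Q,\ \rho^{-1}s_U).\tag{9}$$
The numbers $s_j^2$ are the diagonal entries of $\Gamma_1S\Gamma_1^\top$, where $S$ solves the linear equation $A_1S+SA_1^\top=\Sigma$.

LEMMA 3.1. *Every response $z'$ satisfies $\sum_jx_j\langle z_j,z_j'\rangle=f(x)$. Consequently,*
$$f(x)=\sum_jx_js_j^2,\qquad \sum_jx_j\|z_j'\|^2=f(x)+\sum_jx_j\|z_j'-z_j\|^2.\tag{10}$$

PROOF. Let $y=Mz_Q$ and $y'=Mz_Q'$. The Riccati equation reads $A_1^\top P+\lambda P=H$. Therefore
$$\frac d{dt}\operatorname{tr}(y^\top Py')=-\operatorname{tr}(y^\top Hy')+\operatorname{tr}(y^\top PGz_U')=-\sum_jx_j\,z_j(t)\cdot z_j'(t).$$
Integrate over $\mathbb R_+$, noting that $y'$ is bounded and $y(t)\to0$. $\square$

LEMMA 3.2. (a) *A vector $\xi\ge0$ belongs to $\mathcal C_\lambda$ if and only if*
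$$\sum_jx_js_j(x)\xi_j\ge f(x)\quad\text{for all weights }x.\tag{11}$$
*In particular, $\mathcal C_\lambda$ is closed and convex, and it contains every vector that dominates one of its elements.*

(b) *If $(q,u)\in\mathcal C_\lambda$ and $\rho\ge1$, then $(\rho q,\rho^{-1}u)\in\mathcal C_\lambda$.*

PROOF. By (10) and the Cauchy–Schwarz inequality, (11) implies $\xi\in\mathcal C_\lambda$. Conversely, let $\xi\in\mathcal C_\lambda$ and $\varepsilon>0$. Put $x_j'=x_j(s_j+\varepsilon)/(\xi_j+\varepsilon)$ and $s'=s(x')$. Lemma 3.1 gives
$$f(x)\le\sum_jx_js_js_j'\le\sum_jx_j'(\xi_j+\varepsilon)s_j'\le\Big(f(x')\sum_jx_j'(\xi_j+\varepsilon)^2\Big)^{1/2}.$$
Since $\xi\in\mathcal C_\lambda$, the last expression is at most $\sum_jx_j'(\xi_j+\varepsilon)^2=\sum_jx_j(s_j+\varepsilon)(\xi_j+\varepsilon)$. Letting $\varepsilon\to0$ proves (a).

For (b), let $z'$ be the response $z^\rho$ built from the weights $(\rho^2\alpha,\rho^{-2}\beta)$. By (10) and (9),
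$$f(\alpha,\beta)\le\sum_jx_j\|z_j'\|^2\le f(\rho^2\alpha,\rho^{-2}\beta)\le\sum_j\alpha_j(\rho q_j)^2+\sum_i\beta_i(u_i/\rho)^2.\qquad\square$$

LEMMA 3.3. *Let $\xi\in(0,\infty)^d$. After at most $d+1$ evaluations of* (5), *one obtains weights $x$ such that either $s(x)\le2\xi$, or $f(x)>\sum_jx_j\xi_j^2$. In the second case, $\sum_jx_js_j(x)\xi_j<f(x)$.*

PROOF. Start from $x_j=\xi_j^{-2}$. While neither alternative holds, choose $j$ with $s_j>2\xi_j$ and double $x_j$. Let $x'$ be the new weights and $z'$ their response. By (10),
$$f(x')\ge f(x)+x_j\|z_j'-z_j\|^2+x_j\|z_j'\|^2\ge f(x)+\tfrac12x_js_j^2>f(x)+2x_j\xi_j^2 .$$
Thus $f(x)-\sum_ix_i\xi_i^2$ increases by more than $x_j\xi_j^2\ge1$. It starts above $-d$, so there are at most $d$ doublings. The last assertion follows from (10) and the Cauchy–Schwarz inequality. $\square$

Section 6 requires a version of (6) with several time scales. Let $N\ge0$ and $R\ge1$ be integers, and put $\lambda_n=2^n\gamma$. Let $\Lambda(N,R)$ be the minimum of
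$$\sum_{n=0}^N\lambda_n^{-1}(c\cdot q_n+h\cdot u_n)\tag{12}$$
over $\xi_n=(q_n,u_n)\in R\,\mathcal C_{\lambda_n}$, subject to
$$\lambda_nM(q_n-q_{n+1})=b+Gu_n,\qquad 0\le n\le N,\tag{13}$$
where $q_{N+1}=0$. Then $\Lambda=\Lambda(0,1)$.

PROPOSITION 3.4. *In a number of steps polynomial in the size of the data, $N$ and $\log R$, one can find a strictly positive solution $(\xi_n)$ of* (13) *and weights $x^{(n)}$ such that the cost* (12) *is at most $2\Lambda(N,R)$ and $R\,s(x^{(n)})\le4\xi_n$. Here $s(x^{(n)})$ is computed with $\lambda=\lambda_n$.*

PROOF. Replacing $\sigma$ by $R\sigma$ multiplies both $s$ and $\mathcal C_\lambda$ by $R$, so we may take $R=1$. Let $D=d(N+1)$, and let $\mathcal P_v\subset\mathbb R^D_+$ be the set of nonnegative solutions of (13) with cost at most $v$. It is a bounded polytope, by Assumption 2.2(ii).

We first check that $|\log\Lambda(N,1)|$ is polynomially bounded. Assumption 2.2(i) gives strictly positive vectors $\hat q,\hat u$ of polynomial bit length with $M\hat q=G\hat u$. Then $((N+1-n)\hat q,\lambda_n\hat u)$ is a strictly positive solution of (13) with $b=0$. Adding a large multiple of it to any solution of (13) makes each block dominate $s(\mathbf 1)$, which lies in $\mathcal C_{\lambda_n}$ by (10). This gives the upper bound.

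For the lower bound, choose $E\ge1$, with $\log E$ polynomially bounded, such that $|u_0|\le E$ on $\mathcal P_1$ and $f_\gamma(t\mathbf 1,\mathbf 1)\ge\sqrt t/E$ for $t\ge1$. The latter is possible by (5). Taking $\sqrt t=2E^3$ in the definition of $\mathcal C_\gamma$ shows that $|q_0|^2\ge E^2/t$ at every feasible point of $\mathcal P_1$.

It now suffices to give a procedure that either returns a point of $\mathcal P_v$ with the required weights or fails, and that does not fail if $v>\Lambda(N,1)$. Indeed, we can start below the lower bound and double $v$ until the procedure succeeds.

Compute the maximum $\bar\xi_j$ of each coordinate over $\mathcal P_v$, and let $\xi^*$ be the average of the $D$ maximizers. Declare failure if $\mathcal P_v$ is empty or some $\bar\xi_j=0$. Neither occurs when $v>\Lambda(N,1)$, because a small multiple of the positive solution above can be added to a minimizer. We have $\xi_j^*\ge\bar\xi_j/D$. In the norm $(\sum_j\xi_j^2/\bar\xi_j^2)^{1/2}$, the squared diameter of $\mathcal P_v$ is at most $D$.

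Start from any $\zeta\in\mathcal P_v$ and apply Lemma 3.3 to each block of $\zeta+\xi^*$. If the first alternative holds in every block, return $(\zeta+\xi^*)/2$. Otherwise, (11) gives a nonzero $g\ge0$ such that the half-space
$$\{\xi:g\cdot\xi\ge g\cdot(\zeta+\xi^*)\}$$
contains $\prod_n\mathcal C_{\lambda_n}$. Its distance from $\zeta$ is at least $1/D$. Replace $\zeta$ by its projection onto the intersection of this half-space with $\mathcal P_v$, and repeat; declare failure if the intersection is empty.

Each projection lowers the squared distance from $\zeta$ to every point of $\mathcal P_v\cap\prod_n\mathcal C_{\lambda_n}$ by at least $D^{-2}$. We may therefore declare failure after more than $D^3$ projections. $\square$

**4. A lower bound for all controls.** We show that the first moments of any admissible control, multiplied by $C\sqrt{\log d}$, satisfy the constraints of the linear–quadratic problem.

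For given $\lambda$, $x$ and $\rho$, define
$$\Phi(y)=\sup_{t\ge0}\max_j\frac{|(\Gamma_\rho e^{-A_\rho t}y)_j|}{s_j^\rho},\qquad L(\varepsilon)=\sqrt{8\log(8d^4/\varepsilon)}.$$
Rows of $\Gamma_\rho$ with $s_j^\rho=0$ vanish and are omitted. Since $MZ=I$, the function $\Phi$ is a norm. By definition,
$$|\Gamma_\rho y|\le\Phi(y)s^\rho,\qquad \Phi(e^{-A_\rho t}y)\le\Phi(y).\tag{14}$$
The next estimate is uniform in the eigenvalues of $A_\rho$. This is why no condition number of $M$, $G$, $c$ or $h$ enters the approximation factors.

LEMMA 4.1. *Let $\Xi$ be a continuous $k$-dimensional martingale in a filtration $\{\mathcal F_t\}$, with $d\langle\Xi\rangle_t=\varphi_t^2I\,dt$ and $|\varphi_t|\le1$. For $\nu\ge0$, $0\le t'\le t$ and $\varepsilon\in(0,1)$, the vector $Y=\int_{t'}^te^{-(A_\rho+\nu I)(t-r)}\sigma\,d\Xi(r)$ satisfies*
$$\mathbb P[\Phi(Y)\ge L(\varepsilon)\mid\mathcal F_{t'}]\le\varepsilon .$$

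PROOF. Write $A=A_\rho$ and $L=L(\varepsilon)$. Let $S=\int_0^\infty e^{-Ar}\Sigma e^{-A^\top r}dr$ and $\zeta=S^{-1/2}Y$. For $|\pi|\le1$, the variable $\pi\cdot\zeta$ is a stochastic integral with quadratic variation at most 1. Hence
$$\mathbb P[|\pi\cdot\zeta|\ge L/2\mid\mathcal F_{t'}]\le2e^{-L^2/8}.\tag{15}$$

Let $g_j^\top$ be the $j$th row of $\Gamma_\rho$ divided by $s_j^\rho$, and let $\pi_j(r)=S^{1/2}e^{-A^\top r}g_j$. Then
$$\Phi(Y)=\sup_{j,r}|\pi_j(r)\cdot\zeta|,\qquad |\pi_j(r)|^2=\int_r^\infty|g_j^\top e^{-Ar'}\sigma|^2dr'\le1 .$$
Each coordinate of $\pi_j$ is a linear combination of at most $k$ real exponentials. By Rolle's theorem, its derivative either vanishes identically or has at most $k-1$ zeros. Each coordinate therefore has total variation at most $2k$, and the curve $\pi_j$ has length at most $2k^2$.

Choose at most $3k^{5/2}$ points on each curve so that every point of the curve is within $k^{-1/2}$ of one of them. Adjoin the $k$ coordinate vectors. As $k\le d$, the resulting set $\Pi$ has at most $4d^4$ elements, and
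$$\Phi(Y)\le\max_{\pi\in\Pi}|\pi\cdot\zeta|+k^{-1/2}|\zeta|\le2\max_{\pi\in\Pi}|\pi\cdot\zeta| .$$
Now sum (15) over $\Pi$. $\square$

For an admissible control, let $Q(t)$ be a measurable choice of minimizer in (1) at $W(t)$. Put $L_0=4L(1/2)$, so that $L_0\le C\sqrt{\log d}$.

PROPOSITION 4.2. *Suppose that $J(w,U)<\infty$. Let $\lambda\ge\gamma$, $t_0\ge0$ and*
$$q=\lambda\,\mathbb E\int_{t_0}^\infty e^{-\lambda(t-t_0)}Q\,dt,\qquad u=\lambda\,\mathbb E\int_{(t_0,\infty)}e^{-\lambda(t-t_0)}dU .$$
*Then $L_0(q,u)\in\mathcal C_\lambda$.*

PROOF. By Assumption 2.2(ii), $|U|$ is bounded by a multiple of $|GU|+h\cdot U$. Since $c$ is strictly positive, finite cost implies $\mathbb E\int_0^\infty e^{-\gamma t}|U|\,dt<\infty$. As $U$ is nondecreasing, it follows that $\mathbb E\sup_{t\le T}|W(t)|<\infty$ and $e^{-\lambda T}\mathbb E|W(T)|\to0$. The value of $W(t_0)$ plays no role below, so we write the proof for $t_0=0$.

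Fix weights $x$, and take $\rho=1$ and $L=L(1/2)$. The function $\varphi(y)=\min\{1,(2-\Phi(y)/L)^+\}$ is Lipschitz. Let $Y$ solve
$$dY=-A_1Y\,dt+\varphi(Y)\sigma\,dB,\qquad Y(0)=0 .$$
On any interval where $\Phi(Y)>2L$ the noise vanishes, so $\Phi(Y)$ is nonincreasing there by (14). Hence $\Phi(Y)\le2L$ at all times, and
$$|ZY|\le2Ls_Q,\qquad |FY|\le2Ls_U .$$
Moreover $\mathbb EY(t)=0$, and Lemma 4.1 gives $\mathbb E\varphi(Y(t))\ge1/2$.

Apply the product rule to $e^{-\lambda t}PY\cdot W$, using $PA_1+\lambda P=H$ and the continuity of $Y$. Apart from a local martingale, its differential is
$$e^{-\lambda t}\big[(-HY\cdot W+PY\cdot b+\varphi(Y)f_\lambda(x))\,dt+PY\cdot G\,dU\big].$$
The local martingale is a martingale by the Burkholder–Davis–Gundy inequality and the first paragraph. The term containing $b$ has mean zero. Also
$$HY\cdot W=\sum_j\alpha_j(ZY)_jQ_j,\qquad PY\cdot G\,dU=\sum_i\beta_i(FY)_i\,dU_i .$$
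Integrating over $(0,\infty)$, taking expectations and multiplying by $\lambda$, we obtain
$$\tfrac12f_\lambda(x)\le2L\sum_jx_js_j\xi_j,\qquad \xi=(q,u).$$
This is (11) for $L_0\xi$. $\square$

**5. Construction of the control.** We first construct signed queue lengths and controls that absorb the noise and obey pathwise bounds. Adding safety stocks then proves Theorem 2.4.

PROPOSITION 5.1. *Fix $\lambda>0$, weights $x$, $\rho\ge1$ and $\varepsilon\in(0,1/2]$, and let $L=L(\varepsilon)$. There are right-continuous processes $\tilde Q,\tilde U,\eta$, adapted to $B$ and starting at zero, with $\eta$ nondecreasing, such that $M\tilde Q=\sigma B+G\tilde U$ and, with $\theta(t)=t+\eta(t)$,*
$$|\tilde Q|\le4L\rho\,(1+2\lambda\theta)s_Q,\qquad |d\tilde U|\le4L\rho^{-1}s_U\,d\theta,\qquad \mathbb E\eta(t)\le2\varepsilon(t+2/\lambda).\tag{16}$$

PROOF. Let $\hat A=A_\rho+\lambda I$. By (14), $\Phi(e^{-\hat Ar}y)\le e^{-\lambda r}\Phi(y)$. Starting from $Y(0)=0$, let
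$$dY=-\hat AY\,dt+\sigma\,dB$$
until $\Phi(Y)$ reaches $4L$. At that instant replace $Y$ by $e^{-\hat Ar}Y$, where $r$ is chosen so that the new value of $\Phi$ is $2L$, and increase $\eta$ by $r$. Then continue in the same way. The drift is bounded and $B$ is continuous, so the jumps do not accumulate.

*Time stretching.* At each jump, insert a time interval of length $r$ during which the process follows the flow of $-\hat A$. Call the resulting continuous process $\hat Y$, so that $\hat Y(\theta(t))=Y(t)$. The inverse clock $\hat\theta(\tau)=\inf\{t:\theta(t)>\tau\}$ is 1-Lipschitz and consists of bounded stopping times. Thus $\Xi=B\circ\hat\theta$ satisfies the hypothesis of Lemma 4.1 in the filtration $\hat{\mathcal F}_\tau=\mathcal F_{\hat\theta(\tau)}$, and
$$d\hat Y=-\hat A\hat Y\,d\tau+\sigma\,d\Xi .$$
We have $\Phi(\hat Y)\le4L$ always, and $\Phi(\hat Y)\ge2L$ on the inserted intervals.

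Let $\tau'=(\tau-2/\lambda)^+$. Then $\Phi(e^{-\hat A(\tau-\tau')}\hat Y(\tau'))\le L$, since $4e^{-2}<1$ and $\hat Y(0)=0$. Lemma 4.1 therefore gives
$$\mathbb P[\tau\text{ lies in an inserted interval}\mid\hat{\mathcal F}_{\tau'}]\le\varepsilon .$$
The event $\{\tau\le\theta(t)\}$ is contained in $\{\tau'\le\theta(t)\}=\{\hat\theta(\tau')\le t\}\in\hat{\mathcal F}_{\tau'}$. If $\eta^{[n]}$ denotes the inserted time in $[0,\theta(t)\wedge n]$, it follows that
$$\mathbb E\eta^{[n]}\le\varepsilon\int_0^n\mathbb P[\tau'\le\theta(t)]\,d\tau\le\varepsilon\,(t+\mathbb E\eta^{[n]}+2/\lambda).$$
Rearranging and letting $n\to\infty$ proves the last bound in (16).

Finally, put
$$\bar Y(t)=\int_0^{\theta(t)}\hat Y\,d\tau,\qquad \tilde Q=Z(Y+2\lambda\bar Y),\qquad \tilde U=-\rho^{-2}F\bar Y .$$
The identity $Y=\sigma B-\hat A\bar Y$ gives $M\tilde Q=\sigma B+G\tilde U$. The first two bounds in (16) follow from (14) and (9). $\square$

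The drift does not act during inserted time. The next lemma lets us imitate it with controls and stocks.

LEMMA 5.2. *Fix $\lambda$ and $x$. For each $\nu>0$ there are vectors $q',u'$ with*
$$b=Gu'-(\lambda+\nu)Mq',\qquad |(q',u')|\le\sqrt{\gamma\kappa/(2\nu)}\;s(x).$$

PROOF. Let $\hat z=\int_0^\infty e^{-\nu t}z(t)\,dt$. The response equation gives $\sigma=(\lambda+\nu)M\hat z_Q-G\hat z_U$. Take $(q',u')=-\hat z\,\sigma^{-1}b$ and apply the Cauchy–Schwarz inequality to each row. $\square$

PROOF OF THEOREM 2.4. *Lower bounds.* Let $J(0,U)<\infty$. Define $(q,u)$ as in Proposition 4.2 with $\lambda=\gamma$ and $t_0=0$, but include in $u$ the jump at time zero. Then
$$\gamma Mq=b+Gu,\qquad c\cdot q+h\cdot u=\gamma J(0,U),\qquad L_0(q,u)\in\mathcal C_\gamma .$$
If $b=0$, then $L_0(q,u)$ is feasible in (6), so $\Lambda\le L_0J(0,U)$. Under (S), choose $\tilde u\ge0$ with
$$G\tilde u=\gamma Mq,\qquad h\cdot\tilde u\le h\cdot u.\tag{17}$$
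By Lemma 3.2, the point $(L_0^2q,\ u+(L_0^2-1)\tilde u)$ is feasible in (6). Hence $\Lambda\le L_0^2J(0,U)$.

*Upper bounds.* Proposition 3.4 gives $(q,u)$ and weights $x$ such that
$$\gamma Mq=b+Gu,\qquad c\cdot q+h\cdot u\le2\gamma\Lambda,\qquad s(x)\le4(q,u).$$
We apply Proposition 5.1 with $\lambda=\gamma$ and $\varepsilon=1/(2+\kappa)$. Then $L^2\le C\mathcal L$ and
$$(1+\kappa)\gamma\,\mathbb E\eta(t)\le2(\gamma t+2).\tag{18}$$

If $b=0$, take $\rho=1$ and set
$$U=\tilde U+16L\gamma^{-1}(1+2\gamma\theta)u,\qquad Q=\tilde Q+16L(1+2\gamma\theta)q .$$
By (16), $U$ is nonnegative and nondecreasing, and $Q\ge0$. Also $MQ=\sigma B+GU$. So $U$ is admissible, and $\ell(W)\le c\cdot Q$. By (3), (16) and (18), $J(0,U)\le CL\Lambda$.

Now let $b\ne0$ and assume (S). Take $\rho=16L$, so that
$$|\tilde Q|\le\rho^2(1+2\gamma\theta)q,\qquad |d\tilde U|\le u\,d\theta .$$
Choose $\tilde u$ as in (17). Lemma 5.2 with $\nu=32\gamma\kappa$ gives $|(q',u')|\le(q,u)/2$. The vectors
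$$u^b=u+2u'+(\nu/\gamma)\tilde u,\qquad q^b=(\gamma+\nu)(q+2q')$$
are therefore nonnegative, and $Gu^b-Mq^b=-b+2b=b$. Define
$$\begin{aligned}U&=\tilde U+\theta u+\rho^2\gamma^{-1}(1+2\gamma\theta)\tilde u+\eta u^b,\\ Q&=\tilde Q+\gamma\theta q+\rho^2(1+2\gamma\theta)q+\eta q^b.\end{aligned}$$
Again $U$ is nonnegative and nondecreasing, and $Q\ge0$. Moreover,
$$MQ-GU=\sigma B+b\theta-b\eta=\sigma B+bt,$$
so $U$ is admissible. With $\Theta=\rho^2(1+\gamma\theta)+(1+\kappa)\gamma\eta$, we have
$$Q\le C\Theta q,\qquad \gamma h\cdot U\le C\Theta\,h\cdot u .$$
By (18), $\mathbb E\Theta(t)\le C\rho^2(1+\gamma t)$. Hence $J(0,U)\le C\rho^2\Lambda\le C\mathcal L\Lambda$. $\square$

**6. Arbitrary drift and initial state.** Without (S), the safety stocks may have to be built up gradually by the drift. We therefore use a different linear rule on each dyadic time scale.

Write $V_r$ for the value at zero when $\sigma$ is replaced by $r\sigma$. The processes $r^2W(t/r^2)$ and $r^2U(t/r^2)$ satisfy (2) with $r\sigma$ and the Brownian motion $rB(t/r^2)$. Consequently,
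$$V_r\le r^4V(0),\qquad r\ge1.\tag{19}$$

PROOF OF THEOREM 2.3. For $w=0$, the cases $a=1$ and $a=2$ follow from Theorem 2.4. Steps 1–4 treat $w=0$ in general, and Step 5 treats arbitrary $w$.

Let $N\ge1$ be the least integer with $2^N\ge\kappa$. Put $\varepsilon=32^{-N}$, $L=L(\varepsilon)$ and $R=\lceil16L/\delta\rceil$, where $\delta\in(0,1)$ is an absolute constant fixed in Step 4. Then $L_0R\le C\mathcal L$.

*Step 1: The lower bound.* Take a control of finite cost for the problem with noise matrix $L_0R\sigma$. Let $\tau_{N+1}=0$, and let the differences $\tau_n-\tau_{n+1}$ be exponential with rates $\lambda_n$, independent of each other and of the system. Set
$$q_n=\mathbb EQ(\tau_n),\qquad u_n=\lambda_n\mathbb E[U(\tau_n)-U(\tau_{n+1})],\tag{20}$$
where $U(\tau_{N+1})$ is read as $U(0-)$. These vectors satisfy (13). Conditioning on $\tau_{n+1}$ and using Proposition 4.2 and Lemma 3.2(a), we get $(q_n,u_n)\in R\,\mathcal C_{\lambda_n}$.

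The sum (12) equals the expected undiscounted cost incurred on $[0,\tau_0]$. Also,
$$\mathbb P[\tau_0\ge t]\le e^{-\gamma t}\,\mathbb Ee^{\gamma\tau_1}\le e^{-\gamma t}\prod_{i\ge1}(1-2^{-i})^{-1}\le4e^{-\gamma t}.$$
Together with (19), this yields
$$\Lambda(N,R)\le4V_{L_0R}\le C\mathcal L^4V(0).\tag{21}$$

From now on, let $\xi_n=(q_n,u_n)$ and $x^{(n)}$ be the output of Proposition 3.4, and let $v\le2\Lambda(N,R)$ be its cost. Thus $4Ls(x^{(n)})\le\delta\xi_n$. We construct a control of cost at most $Cv$. By the cost of a pair $(Q,U)$ we mean $\mathbb E\int_0^\infty e^{-\gamma t}(c\cdot Q+\gamma h\cdot U)\,dt$.

*Step 2: A deterministic path.* Put $T_n=\sum_{i=n}^N\lambda_i^{-1}$ and $\bar u_n=\sum_{i=n}^Nu_i/\lambda_i$. By (13),
$$Mq_n=bT_n+G\bar u_n.\tag{22}$$
Let $(q^\circ,U^\circ)$ start at zero and interpolate linearly between the values $(q_n,\bar u_n)$ at the times $T_n$. For $t\ge T_0$, let it equal $(t/T_0)(q_0,\bar u_0)$. Define
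$$(q^*,U^*)(t)=\frac{32}{255}\int_{1/4}^4(q^\circ,U^\circ)(rt)\,dr .$$
Then $Mq^*=bt+GU^*$. Its cost is at most $Cv$, because $\int_0^{T_0}c\cdot q^\circ dt\le2v$, $h\cdot U^\circ(t)\le(1+\gamma t)v$, and $c\cdot q^\circ(t)\le\gamma^2tv$ for $t\ge T_0$.

Let $I_n=[1/(2\lambda_n),2/\lambda_n]$. This interval contains $[T_n-1/(2\lambda_n),T_n]$, on which $q^\circ\ge q_n/2$ and $\dot U^\circ=u_n$. For $t\in I_n$ we have $[t/4,4t]\supset I_n$. It follows that
$$\begin{aligned}&q^*(t)\ge q_n/C,&&\dot U^*(t)\ge u_n/C&&(t\in I_n),\\ &q^*(t)\ge\gamma tq_0/C,&&\dot U^*(t)\ge u_0/C&&(t\ge2/\gamma),\end{aligned}\tag{23}$$
where the second line uses $r\in[1,4]$.

*Step 3: Stocks that can be created instantly.* Apply Lemma 5.2 to $x^{(N)}$ with $\lambda=\nu=\lambda_N\ge\gamma\kappa$. It gives
$$b=Gu'-2\lambda_NMq',\qquad |(q',u')|\le\xi_N/4 .$$
Define the nonnegative vectors
$$q^s=q_N+2q',\qquad u^s=(u_N+u')/\lambda_N,$$
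$$q^b=\lambda_N(q_N+4q'),\qquad u^b=u_N+2u'.$$
By (13) with $n=N$, we have $Mq^s=Gu^s$ and $Gu^b-Mq^b=b$. The pair $(q^s,u^s)$ lies between $1/2$ and $3/2$ times $(q_N,u_N/\lambda_N)$.

Next put
$$q^e=\sum_n(q_n+T_nq^b),\qquad u^e=\sum_n(\bar u_n+T_nu^b).$$
By (22), $Mq^e=Gu^e$. Since $\sum_nT_n\le4/\gamma$, we also have
$$q^e\ge q_n,\qquad u^e\ge u_n/\lambda_n,\qquad \gamma^{-1}c\cdot q^e+h\cdot u^e\le C4^Nv.\tag{24}$$

*Step 4: Assembly.* Let $(\tilde Q_n,\tilde U_n,\eta_n)$ be given by Proposition 5.1 for $\lambda_n$, $x^{(n)}$ and $\rho=1$, all driven by the same $B$. Let $\chi_0,\dots,\chi_N$ be the piecewise linear partition of unity with nodes $1/\lambda_n$ and $\chi_n(1/\lambda_n)=1$, where $\chi_N=1$ on $[0,1/\lambda_N]$ and $\chi_0=1$ on $[1/\gamma,\infty)$. Then $|\dot\chi_n|\le2\lambda_n1_{I_n}$. Put
$$\tilde Q=\sum_n\chi_n\tilde Q_n,\qquad \tilde U=\sum_n\chi_n\tilde U_n,$$
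$$\eta=\sum_n\eta_n,\qquad \Psi(t)=2\lambda_N\Big(\eta(t)+\lambda_N\int_0^t\eta\,dr\Big).$$
We still have $M\tilde Q=\sigma B+G\tilde U$. By (16), (24) and the product rule,
$$\begin{aligned}|\tilde Q|&\le\delta\sum_n\chi_n(1+2\lambda_nt)q_n+\Psi q^e,\\ |d\tilde U|&\le\delta\sum_n(\chi_n+4\cdot1_{I_n})u_n\,dt+u^e\,d\Psi.\end{aligned}\tag{25}$$

Let $\psi(t)=2\delta\chi_N(t)(1+2\lambda_Nt)$, and set
$$Q^0=q^*+\psi q^s+\Psi q^e,\qquad U^0=U^*+\psi u^s+\Psi u^e .$$
Then $MQ^0=bt+GU^0$ and $U^0(0)\ge0$. For $t<1/(2\lambda_N)$, the terms containing $\delta$ in (25) are dominated by $\psi q^s$ and $\dot\psi u^s\,dt$. For larger $t$ we use (23), the bound $\dot\psi u^s\ge-C\delta1_{I_N}u_N$, and the fact that $t$ lies in at most three intervals $I_n$. For a sufficiently small absolute $\delta$, we obtain
$$|\tilde Q|\le Q^0,\qquad |d\tilde U|\le dU^0 .$$
Thus $U=U^0+\tilde U$ is admissible, with $W=M(Q^0+\tilde Q)$, and $J(0,U)$ is at most twice the cost of $(Q^0,U^0)$.

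The pairs $(q^*,U^*)$ and $\psi(q^s,u^s)$ each cost at most $Cv$. By (16),
$$\mathbb E\Psi(t)\le C(N+1)4^N\varepsilon(1+\gamma t)^2 .$$
So, by (24), the pair $\Psi(q^e,u^e)$ costs at most $C(N+1)16^N\varepsilon v\le Cv$. In view of (21), $J(0,U)\le C\mathcal L^4V(0)$.

*Step 5: Arbitrary initial state.* Consider the linear program of minimizing (12) over nonnegative solutions of (13), with a new value of $N$ and with $q_{N+1}$ a minimizer in (1) at $w$. Applying (20) to controls started at $w$ shows that its value is at most $4V(w)$. We choose $N$ so that $\ell(w)/\lambda_N\le V(0)$. By (21) and the lower bound in the proof of Proposition 3.4, a polynomially bounded $N$ suffices.

Interpolate an optimal solution on $[0,T_0]$ as in Step 2, starting from $(q_{N+1},0)$. After $T_0$, continue with constant velocity $(\gamma q,u)$, where $(q,u)\ge0$ minimizes $c\cdot q+h\cdot u$ subject to $\gamma Mq=b+Gu$. This minimum is at most $\gamma V(0)$, since the discounted means of any control of finite cost started at zero are feasible. We obtain a deterministic pair $(q^1,U^1)$, with $q^1\ge0$ and $U^1$ nondecreasing, such that
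$$Mq^1=w+bt+GU^1 .$$
Its cost is at most $C[V(w)+V(0)]$.

Let $U^2$ be the control already constructed for initial state zero and noise matrix $2\sigma$, and let $W^2$ be its state. By (19), it costs at most $C\mathcal L^aV(0)$, with the appropriate $a$. The control $U(t)=U^1(t/2)+\frac12U^2(t)$ has state
$$w+bt+\sigma B(t)+GU(t)=Mq^1(t/2)+\tfrac12W^2(t)\in\mathcal W .$$
Since $\ell$ is sublinear, (4) follows. $\square$

## APPENDIX

*Brownian control problems.* Consider a Brownian control problem with linear holding cost $c$, under the hypotheses of Section 2 and the Appendix of [5]. By Proposition 3 of [12], as applied in [5], its controls can be converted to and from those of its workload formulation with no change in cost. That formulation is (1)–(3), with $M$ the workload matrix, and it satisfies Assumption 2.2. Theorem 2.3 therefore applies to every such problem.

For sequencing in an open multiclass queueing network with holding costs, one has $G=I$, $M\ge0$ and $h=0$. Then $\mathcal W\subset\mathcal G_0$, and we obtain the following.

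COROLLARY A.1. *Suppose that $G=I$, $M\ge0$ and $h=0$. For every drift and every $w\in\mathcal W$, a control with $J(w,U)\le C\mathcal L^2V(w)$ can be computed in polynomially many steps. Moreover,* (7) *holds.*

Budhiraja and Ghosh [4] give conditions under which the scaled optimal costs of a sequence of networks converge to the value of the Brownian control problem. When those conditions and (S) hold, (7) also estimates the limiting optimal cost of the networks started empty.

*Sharpness.* In the following examples $\gamma=1$.

1. *The upper bound in* (8). Take $M=\sigma=I_k$, $G=(1,\dots,1)^\top$, $c_j=1/k$, $b=0$ and $h=0$. The response $z_Q=e^{-t}I$, $z_U=0$ shows that $q=\mathbf 1$, $u=1$ is feasible in (6), so $\Lambda\le1$. Every admissible control satisfies $U(t)\ge\max_i(-B_i(t))$ and $\mathbb E\ell(W(t))=\mathbb EU(t)$. Hence $V(0)\ge\sqrt{\log k}/C$, while $d=k+1$.

2. *The lower bound in* (8). Let the columns of $M$ form a $1/2$-net of the unit sphere with $m\le5^k$. Take $c=\mathbf 1$, $\sigma=I$, $b=0$, $p=1$, $G=0$ and $h=1$. Then $\ell(w)\le2|w|$, so $V(0)\le2\sqrt k$. Here $P=H/2$ and $\operatorname{tr}H\ge k^2/\sum_j\alpha_j^{-1}$. For a feasible $(q,u)$, take $\alpha_j=1/(q_j+\varepsilon)$ and let $\varepsilon,\beta\to0$. This gives $(\sum_jq_j)^2\ge k^2/2$. Thus $\Lambda/V(0)\ge\sqrt k/C\ge\sqrt{\log d}/C$.

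3. *The upper bound in* (7). Let $M$ have columns $(1,1)^\top$ and $(0,1)^\top$. Take $G=I$, $c=(1,1)$, $h=0$, $b=(-n,0)$ and $\sigma=\operatorname{diag}(1,1/n)$. Then (S) holds, $\kappa=n^2$, $\mathcal W=\{0\le w_1\le w_2\}$ and $\ell(w)=w_2$. The response with $y(t)=\operatorname{diag}(e^{-n^2t},e^{-t}/n)$ shows that $q=(1/n,1/n)$, $u=Mq-b$ is feasible, so $\Lambda\le2/n$. For any admissible control and $t\ge1$,
$$\mathbb EW_2(t)\ge\mathbb EU_2(1)\ge\mathbb E\sup_{r\le1}W_1(r)-C/n .$$
Divide $[0,1]$ into intervals of length $\tau=(\log n)/(4n^2)$. The supremum is at least the largest increment of $B_1$ over these intervals, less $n\tau$. The expected largest increment is asymptotic to $\sqrt{2\tau\log(1/\tau)}\sim(\log n)/n$. Hence $V(0)\ge\mathcal L\Lambda/C$ for large $n$.

## REFERENCES

[1] Ata, B., Harrison, J. M. and Si, N. (2023). Singular control of (reflected) Brownian motion: A computational method suitable for queueing applications. arXiv:2312.11823.

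[2] Ata, B. and Kumar, S. (2005). Heavy traffic analysis of open processing networks with complete resource pooling: Asymptotic optimality of discrete review policies. *Ann. Appl. Probab.* **15**.

[3] Bertsimas, D., Paschalidis, I. C. and Tsitsiklis, J. N. (1994). Optimization of multiclass queueing networks: Polyhedral and nonlinear characterizations of achievable performance. *Ann. Appl. Probab.* **4**.

[4] Budhiraja, A. and Ghosh, A. P. (2012). Controlled stochastic networks in heavy traffic: Convergence of value functions. *Ann. Appl. Probab.* **22**.

[5] Budhiraja, A. and Ross, K. (2006). Existence of optimal controls for singular control problems with state constraints. *Ann. Appl. Probab.* **16**. arXiv:math/0702418.

[6] Budhiraja, A. and Ross, K. (2008). Optimal stopping and free boundary characterizations for some Brownian control problems. *Ann. Appl. Probab.* **18**.

[7] Chen, X. and Qian, S. (2026). Regularity of concave singular control value functions. arXiv:2609.23028.

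[8] Christiano, P., Kelner, J. A., Mądry, A., Spielman, D. A. and Teng, S.-H. (2011). Electrical flows, Laplacian systems, and faster approximation of maximum flow in undirected graphs. *Proc. 43rd ACM STOC*.

[9] Dianetti, J. and Ferrari, G. (2023). Multidimensional singular control and related Skorokhod problem: Sufficient conditions for the characterization of optimal controls. *Stochastic Process. Appl.* **162**.

[10] Graves, S. C. (1986). A tactical planning model for a job shop. *Oper. Res.* **34**.

[11] Harrison, J. M. (1988). Brownian models of queueing networks with heterogeneous customer populations. In *Stochastic Differential Systems, Stochastic Control Theory and Applications*. Springer.

[12] Harrison, J. M. and Van Mieghem, J. A. (1997). Dynamic control of Brownian networks: State space collapse and equivalent workload formulations. *Ann. Appl. Probab.* **7**.

[13] Kuhn, D., Wiesemann, W. and Georghiou, A. (2011). Primal and dual linear decision rules in stochastic and robust optimization. *Math. Program.* **130**.

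[14] Kumar, S. and Kumar, P. R. (1994). Performance bounds for queueing networks and scheduling policies. *IEEE Trans. Automat. Control* **39**.

[15] Kumar, S. and Muthuraman, K. (2004). A numerical method for solving singular stochastic control problems. *Oper. Res.* **52**.

[16] Kushner, H. J. and Martins, L. F. (1991). Numerical methods for stochastic singular control problems. *SIAM J. Control Optim.* **29**.

[17] Maguluri, S. T. and Srikant, R. (2016). Heavy traffic queue length behavior in a switch under the MaxWeight algorithm. *Stoch. Syst.* **6**.

[18] Meyn, S. (2008). *Control Techniques for Complex Networks*. Cambridge Univ. Press.

[19] Motzkin, T. S. and Schoenberg, I. J. (1954). The relaxation method for linear inequalities. *Canad. J. Math.* **6**.

[20] Nemirovski, A., Roos, C. and Terlaky, T. (1999). On maximization of quadratic form over intersection of ellipsoids with common center. *Math. Program.* **86**.

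[21] Shah, D., Walton, N. S. and Zhong, Y. (2014). Optimal queue-size scaling in switched networks. *Ann. Appl. Probab.* **24**.

[22] Zhu, G., Rotea, M. A. and Skelton, R. (1997). A convergent algorithm for the output covariance constraint control problem. *SIAM J. Control Optim.* **35**.
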